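\documentclass[aps,prd,nofootinbib,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Mb}{\bar M_P}
\newcommand{\mg}{m_{3/2}}
\newcommand{\GeV}{~\mathrm{GeV}}

\begin{document}

\title{Sneutrino brane inflation and leptogenesis without a gravitino problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Existing bounds on sneutrino inflation in the Randall-Sundrum braneworld treat
the gravitino as a four-dimensional particle. We compute its spectrum in
five-dimensional supergravity with one brane, on which supersymmetry is broken,
and find only a continuum. An exact sum rule gives $\mg\le 2M_5^3/M_P^2$. This
excludes the range $M_5\simeq10^{10}-10^{13}$~GeV previously favoured for
$\mg=100$~GeV$\,-\,1$~TeV. At larger $M_5$ the gravitino is a resonance that
escapes into the bulk with width $\pi\mg^3M_P^4/2M_5^6$. Its lifetime is below a
millisecond in every model of brane inflation that respects the limit on tensor
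modes, so its decays do not affect nucleosynthesis. Provided the lightest
ordinary superpartner decays early, the allowed range becomes
$M_5\simeq2\times10^{13}-2\times10^{17}$~GeV, with reheating temperatures up to
$10^{12}$~GeV. A flattened sneutrino potential covers most of this range, with
$n_s\simeq0.97$ and $r\simeq0.01$.
\end{abstract}

\maketitle

\section{Introduction}

A model of inflation has to do more than generate the observed density
perturbations. It must also reheat the universe and leave behind a baryon
asymmetry. In the supersymmetric seesaw model one field can do all three. A
right-handed sneutrino drives inflation, and its $CP$-violating decays heat the
plasma and create a lepton number, which sphalerons turn into baryon
number~\cite{sneutrino}.

The price of supersymmetry is the gravitino. In four dimensions its abundance
grows with the reheating temperature $T_{rh}$. For a mass $\mg$ between 100~GeV
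and 1~TeV it decays during or after big bang nucleosynthesis (BBN), and the
light element abundances then limit $T_{rh}$ to roughly
$10^6-10^8$~GeV~\cite{bbn}. Little room is left for leptogenesis.

On a Randall-Sundrum brane~\cite{RS} the early expansion is
faster~\cite{Binetruy}, and both inflation and gravitino production change.
Bento, Gonz\'alez Felipe and Santos~\cite{BGS} studied sneutrino inflation in
this setting. They concluded that the 5D Planck mass must lie in the range
$M_5\simeq10^{10}-10^{13}$~GeV, with $T_{rh}\simeq10^6-10^8$~GeV. Okada and
Seto~\cite{OS} then showed that, after reheating in the brane era, the gravitino
yield is fixed by the temperature $T_t$ at which that era ends. They proposed to
solve the gravitino problem by taking $T_t\lesssim10^6-10^7$~GeV. Copeland and
Seto~\cite{CS} included the reheating stage. Bambi and Urban~\cite{BU} added a
discrete tower of Kaluza-Klein (KK) gravitinos, in models with a compact extra
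dimension, and found that no value of $M_5$ then allows a brane era.

All these works take the gravitino to be a long-lived particle with a freely
chosen mass. There are two reasons to doubt this when the extra dimension is
infinite. Dubovsky, Rubakov and Tinyakov~\cite{DRT} showed that massive scalars
and spin-1/2 fermions are only quasi-localized on the brane and eventually leave
it, an effect applied to dark matter in Ref.~\cite{Ichiki}. In addition, Bagger
and Belyaev~\cite{BB} showed that supersymmetry ties the gravitino mass term on a
brane to its tension.

In this paper we derive the gravitino spectrum from the 5D action and redo the
cosmological analysis. We find that $\mg$ cannot exceed twice the bulk curvature
scale, which rules out the parameter ranges of Refs.~\cite{BGS,OS}. We also find
that the gravitino leaves the brane long before BBN, which removes the
constraint that motivated those ranges. Warped gravitino wave functions are
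known from two-brane models~\cite{GP}. Invisible gravitino decays into
axinos~\cite{AY} and the expulsion of gravitinos from anti-branes in string
theory~\cite{QT} have been proposed as remedies for the gravitino problem. The
decay found here needs no new field or coupling. To our knowledge the spectral
weight, sum rule and width obtained in Sec.~\ref{sec:grav}, and their
consequences, are new.

Our framework is the one stated in Ref.~\cite{OS}. There is a single brane, with
no large induced curvature term, and the bulk contains only minimal gauged
supergravity. The minimal supersymmetric standard model (MSSM), the singlet
neutrinos and the supersymmetry-breaking sector live on the brane. Unless stated
otherwise, $100\GeV\le\mg\le1$~TeV.

\section{Sneutrino inflation on the brane}

Let $M_P=1.22\times10^{19}$~GeV and $\Mb=M_P/\sqrt{8\pi}$. The Friedmann
equation is~\cite{Binetruy}
\begin{align}
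H^2=\frac{\rho}{3\Mb^2}\left(1+\frac{\rho}{2\lambda}\right),
\end{align}
where the tension $\lambda$ and the bulk curvature radius $\ell$ obey
\begin{align}
\lambda=6k^2\Mb^2\,,\qquad k\equiv\frac1\ell=\frac{M_5^3}{M_P^2}\,.
\label{k}
\end{align}
The quadratic term matters when $H\gtrsim k$. By brane inflation we mean any
model with $H_\star\ge k$, where a star denotes horizon exit of the observed
scales.

This condition bounds $k$ for any potential. The tensor spectrum is~\cite{LMW}
\begin{align}
P_t&=\frac{2H_\star^2}{\pi^2\Mb^2}\,\mathcal F^2(H_\star\ell)\,,\\
\mathcal F^{-2}(x)&=\sqrt{1+x^2}-x^2\sinh^{-1}(1/x)\,.
\end{align}
The function $\mathcal F$ is increasing and $\mathcal F^2(1)=1.88$, so
$P_t\ge3.75\,k^2/\pi^2\Mb^2$. With $P_s=2.1\times10^{-9}$ and
$r=P_t/P_s<0.036$~\cite{BK} we obtain
\begin{align}
k\le3.4\times10^{13}\GeV,\quad M_5\le1.7\times10^{17}\GeV.
\label{kmax}
\end{align}

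The quadratic potential of Ref.~\cite{BGS} gives $r\simeq0.2$ and is now
excluded. Our gravitino results do not depend on the potential, but we want an
example that fits present data. For the lightest sneutrino $\phi$, of mass
$M_1$, we take
\begin{align}
V=\frac12\,\frac{M_1^2\phi^2}{1+u^2}\,,\qquad u=\frac\phi\Lambda\,.
\label{pot}
\end{align}
This shape is familiar from D-brane inflation~\cite{KLY}. Other plateau
potentials on the brane are compared with recent data in Ref.~\cite{Bernal}. As
in Ref.~\cite{BGS}, the potential is an input and is not derived from a K\"ahler
potential.

For $H\gg k$ one has $H=4\pi V/3M_5^3$. The slow-roll relation
$dN=3H^2d\phi/V'$ integrates to $N=\tilde N(\phi)-\tilde N(\phi_{\rm end})$,
with
\begin{align}
\tilde N=\frac{\pi^2M_1^2\phi^4}{3M_5^6}\,.
\end{align}
The scalar amplitude $P_s^{1/2}=(H/2\pi)\,dN/d\phi$~\cite{Maartens} is then
\begin{align}
P_s^{1/2}=\frac43\left(\frac3{\pi^2}\right)^{1/4}
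\frac{\tilde N^{5/4}}{1+u^2}\left(\frac{M_1}{M_5}\right)^{3/2}.
\end{align}
Using $u^4\propto\tilde N$, $n_s-1=-d\ln P_s/dN$ and $r=24\,d\ln H/dN$, we find
\begin{align}
r=\frac{12}{\tilde N(1+u^2)}\,,\qquad n_s=1-\frac3{2\tilde N}-\frac r{12}\,.
\label{nsr}
\end{align}
The limit $u\to0$ reproduces Ref.~\cite{BGS}. We choose $u_\star^2=24$. For
$\tilde N_\star\simeq50$ this gives $\tilde N(\phi_{\rm end})\simeq0.2$ and
\begin{gather}
M_1\simeq4\times10^{-4}M_5\,,\quad \Lambda\simeq20\,M_5\,,\nonumber\\
H_\star\simeq1.4\times10^{-4}M_5\,.
\label{bench}
\end{gather}
If $M_5\le2\times10^{16}$~GeV, then $H>30\,k$ throughout inflation and
$\phi_\star<M_P$.

\section{Reheating and the lepton asymmetry}

We treat reheating perturbatively and in the sudden decay approximation, as in
Ref.~\cite{BGS}. The condensate then leaves a lepton-to-entropy ratio
$Y_L=3\epsilon_1T_{rh}/4M_1$, whatever the expansion law. For hierarchical
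neutrinos the $CP$ asymmetry is~\cite{sneutrino,DI}
\begin{align}
\epsilon_1\simeq2\times10^{-10}\,\frac{M_1}{10^6\GeV}\,\sin\delta_L\,,
\end{align}
where $\delta_L$ is an effective phase. The observed value
$Y_B=\frac8{23}|Y_L|=8.7\times10^{-11}$ requires~\cite{BGS}
\begin{align}
T_{rh}=\frac{1.6\times10^6\GeV}{|\sin\delta_L|}\,.
\label{Tlow}
\end{align}

To keep washout small we impose $T_{rh}\le M_1/10$, which suppresses inverse
decays, and $T_{rh}\le10^{12}$~GeV, which keeps $\Delta L=2$ scatterings out of
equilibrium. We also let reheating end after the brane era, so that
$H_{rh}\simeq5.0\,T_{rh}^2/\Mb\le k$ for $g_*=228.75$. This means
\begin{align}
T_{rh}\le T_k\equiv5.7\times10^{13}\GeV
\left(\frac{M_5}{10^{16}\GeV}\right)^{3/2}.
\label{Tk}
\end{align}

The inflaton oscillations redshift as matter, and entropy is conserved after
reheating. The scale $0.05~\mathrm{Mpc}^{-1}$ therefore leaves the horizon at
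\begin{align}
N_\star&\simeq60.5+\ln\frac{H_\star}{T_{rh}}
+\frac13\ln\frac{\rho_{rh}}{\rho_{\rm end}}\nonumber\\
&\simeq56.6+\frac13\ln\frac{T_{rh}}{M_5}\,.
\end{align}
The second line is for our example, in which
$\rho_{\rm end}\simeq2.4\times10^{-5}M_5^4$. The conditions above give
$49\lesssim N_\star\lesssim53$, and Eq.~(\ref{nsr}) yields
\begin{align}
n_s\simeq0.969-0.971\,,\qquad r\simeq0.009-0.010\,.
\end{align}
The measured tilt is $0.9682\pm0.0032$ from the microwave background alone, and
$0.9728\pm0.0029$ when baryon acoustic oscillations are added~\cite{Balkenhol}.
The model agrees with both values.

\section{The gravitino in five dimensions}
\label{sec:grav}

The vacuum metric is $ds^2=(\ell/z)^2(\eta_{mn}dx^mdx^n+dz^2)$, with the brane
at $z=\ell$ and two mirror copies of the region $z\ge\ell$. The 5D gravitino
contains two Weyl vector-spinors $\psi_{m1}$ and $\psi_{m2}$. We set $\psi_5=0$
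and write $\psi_{mi}=(z/\ell)\chi_{mi}$. The quadratic Lagrangian, Eq.~(3.34) of
Ref.~\cite{BB} with $\vec q=(0,0,1)$, becomes
\begin{gather}
\mathcal L\propto\tfrac12\epsilon^{mpnq}\bar\chi_{mi}\bar\sigma_p
\partial_n\chi_{qi}-\chi_{mi}\sigma^{mn}\mathcal D_{ij}\chi_{nj}
+\mathrm{h.c.},\\
\mathcal D=\begin{pmatrix}0&-\partial_z+\frac3{2z}\\
\partial_z+\frac3{2z}&0\end{pmatrix},
\end{gather}
integrated with the flat measure $d^4x\,dz$.

A gravitino mass term on the brane imposes $\psi_{m2}=\alpha\psi_{m1}$ at
$z=\ell$~\cite{BB}. The bulk $R$ symmetry removes the phase of $\alpha$, so we
put $\alpha=\tan(\theta/2)$ with $0\le\theta\le\pi$. With
$c_\theta=\cos(\theta/2)$ and $s_\theta=\sin(\theta/2)$, the boundary condition
reads
\begin{align}
c_\theta\,\psi_{m2}=s_\theta\,\psi_{m1}\qquad(z=\ell)\,.
\label{bc}
\end{align}
The combination $\psi_{m+}=c_\theta\psi_{m1}+s_\theta\psi_{m2}$ is the partner
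of the induced vierbein. It couples to the supercurrent of the brane fields with
a strength independent of $\theta$.

We use the local supersymmetry on the brane to set the goldstino to zero. For
$\theta\neq0$ only transverse, $\sigma$-traceless modes then remain. To see
this, recall that the other modes are pure gauge in the bulk. On the brane they
have the form $\psi_{m1}=2\partial_m\eta_1+2ik\sigma_m\bar\eta_2$ and
$\psi_{m2}=2\partial_m\eta_2$. Contracting Eq.~(\ref{bc}) with a non-null vector
orthogonal to the momentum gives $\eta_2=0$, and then Eq.~(\ref{bc}) gives
$\eta_1=0$.

With the condition~(\ref{bc}) the operator $\mathcal D$ is self-adjoint. Each
eigenfunction $f^\mu=(f_1,f_2)$ describes a 4D Majorana gravitino of signed mass
$\mu$. For $\theta=0$ there is a normalized zero mode,
\begin{align}
g(z)=\big(\sqrt2\,\ell\,z^{-3/2},\,0\big)\,,\qquad g_1^2(\ell)=2/\ell\,.
\end{align}
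This is the state treated as a particle in earlier work, and it couples with
strength $1/\Mb$. For $\theta\neq0$ it violates Eq.~(\ref{bc}). The second
solution at $\mu=0$ grows as $z^{3/2}$, and all solutions with $\mu\ne0$
oscillate at infinity. Hence there is no bound state.

Let $h_\nu=J_\nu+iY_\nu$ and $x=|\mu|\ell$. For $\mu>0$ the modes normalized to
$\delta(\mu-\mu')$ are
\begin{align}
(f_1,f_2)=\sqrt{\frac{\mu z}2}\;\mathrm{Im}\left[\frac{\bar D}{|D|}
\big(h_2(\mu z),\,h_1(\mu z)\big)\right],
\end{align}
where $D=c_\theta h_1(x)-s_\theta h_2(x)$. The Wronskian
$\mathrm{Im}(h_1\bar h_2)=2/\pi x$ gives
\begin{align}
\mathrm{Im}\big[\bar D\,(c_\theta h_2+s_\theta h_1)\big]=-\frac2{\pi x}\,,
\label{wronsk}
\end{align}
so that $f_+^2(\ell)=2/(\pi^2x|D|^2)$. Negative $\mu$ follows from
$f_2\to-f_2$ and $s_\theta\to-s_\theta$. The squared coupling of the modes in
$d\mu$, relative to that of a 4D gravitino, is $w(\mu)\,d\mu$, with
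$w=f_+^2(\ell)/g_1^2(\ell)$. Thus
\begin{align}
w(\mu)=\frac{\ell}{\pi^2x\,
\big|c_\theta h_1(x)-\mathrm{sgn}(\mu)\,s_\theta h_2(x)\big|^2}\,.
\label{w}
\end{align}
Any rate for emitting one gravitino from the brane is the 4D rate at mass
$|\mu|$, integrated with this weight.

The weight obeys a sum rule. The first component of
$\mathcal Df^\mu=\mu f^\mu$ gives
\begin{align}
\mu\,\langle g,f^\mu\rangle=-\int_\ell^\infty\!dz\,\partial_z(g_1f_2)
=s_\theta\,g_1(\ell)f_+(\ell)\,.
\end{align}
The mass distribution of the would-be zero mode is therefore
\begin{align}
\hat w(\mu)\equiv\langle g,f^\mu\rangle^2=\frac{\mg^2}{\mu^2}\,w(\mu)\,,
\quad \mg\equiv2k\,s_\theta\,.
\label{what}
\end{align}
Since $g$ has unit norm, Parseval's identity yields
\begin{align}
\int_{-\infty}^\infty d\mu\,\frac{w(\mu)}{\mu^2}=\frac1{\mg^2}\,.
\label{sum}
\end{align}

At high energy the helicity-1/2 states of mass $\mu$ couple like a goldstino
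with squared decay constant $3\mu^2\Mb^2$. By Eq.~(\ref{sum}) the whole
continuum acts as one goldstino with
\begin{align}
F^2=3\mg^2\Mb^2=2\lambda\,s_\theta^2\,.
\label{F}
\end{align}
So $\mg$, as defined in Eq.~(\ref{what}), is the parameter that appears in the
usual production and decay rates.

Equation~(\ref{F}) has an independent derivation. According to Eq.~(2.24) of
Ref.~\cite{BB}, a supersymmetric brane with the condition~(\ref{bc}) has tension
$\lambda\cos\theta$. A flat brane needs tension $\lambda$, and the difference is
the supersymmetry-breaking energy $F^2$. This gives
$F^2=\lambda(1-\cos\theta)$, in agreement with Eq.~(\ref{F}).

Because $s_\theta\le1$, we arrive at $\mg\le2k$, or
\begin{align}
M_5\ge2.0\times10^{13}\GeV\left(\frac{\mg}{100\GeV}\right)^{1/3}.
\label{M5min}
\end{align}
The ranges found in Ref.~\cite{BGS} end at $M_5=2.1\times10^{11}$~GeV for
$\mg=100$~GeV and at $5.7\times10^{12}$~GeV for $\mg=1$~TeV. There $2k$ equals
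0.12~MeV and 2.5~GeV, respectively, so both ranges are excluded. The transition
temperature of Ref.~\cite{OS} is defined by $\rho(T_t)=2\lambda$. Since
$2\lambda\ge F^2$, we have $T_t\ge7\times10^9$~GeV for $\mg\ge100$~GeV, and the
solution proposed there cannot be realized either.

Consider now $\mg\ll k$. For small $x$ one has
$|h_2|^2\simeq16/\pi^2x^4$. The ratio $h_1/h_2$ has real part $x/2$ and, by the
Wronskian, imaginary part $\pi x^3/8$. The relative corrections are
$\mathcal O(x^2\ln x)$. Equation~(\ref{w}) becomes
\begin{align}
w(\mu)\simeq\frac{\ell^2|\mu|^3/4}{(\mu-\mg)^2+(\pi\ell^2\mu^3/4)^2}\,.
\label{BW}
\end{align}
This is a Breit-Wigner peak of unit area at $\mu=\mg$, with width
\begin{align}
\Gamma=\frac\pi2\,\mg^3\ell^2=\frac\pi2\,\frac{\mg^3M_P^4}{M_5^6}\,.
\label{width}
\end{align}
The gravitino behaves as a particle for a time $1/\Gamma$ and then moves off
into the bulk.

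Holography provides a check. A 4D gravitino decays into a massless vector
multiplet at the rate $|\mu|^3/32\pi\Mb^2$. For a massless chiral multiplet,
counting both conjugate channels, the rate is $|\mu|^3/96\pi\Mb^2$. The total is
\begin{align}
\Gamma_C(\mu)=\frac C{4\pi}\,\frac{|\mu|^3}{\Mb^2}\,,\qquad
C=\frac{N_V}8+\frac{N_\chi}{24}\,,
\label{GC}
\end{align}
where $C$ is the central charge that normalizes the supercurrent two-point
function. Each side of the brane is dual to a superconformal theory with
$C=\pi\ell^3M_5^3/8$~\cite{HS}. The two sides together have
$C=2\pi^2\ell^2\Mb^2$, for which Eq.~(\ref{GC}) reproduces Eq.~(\ref{width})
exactly. The MSSM has $C=85/24$, and superpartner masses only reduce its decay
rate.

We also need a bound that holds when the peak is broad.
Equation~(\ref{wronsk}) and the Cauchy-Schwarz inequality give
$|D|^{-2}\le(\pi x/2)^2(|h_1|^2+|h_2|^2)$. For $\nu=1,2$ the function
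$x|h_\nu|^2$ decreases and $x^\nu|h_\nu|$ increases.\footnote{Nicholson's
formula shows that $|h_\nu|$ decreases, and that $x|h_\nu|^2$ decreases for
$\nu>1/2$~\cite{Watson}. The derivatives of $|x^\nu h_\nu|^2$ and
$|x^{1-\nu}h_{\nu-1}|^2$ are $2x^{2\nu}R$ and $-2x^{2-2\nu}R$, with
$R=\mathrm{Re}(h_{\nu-1}\bar h_\nu)$. The second is negative, so the first is
positive.} Since $|h_1(1)|^2+|h_2(1)|^2=3.54$, we obtain for every $\theta$
\begin{align}
w(\mu)\le0.89\,\ell\,\max(1,x^{-3})\,.
\label{wmax}
\end{align}
By the golden rule, a wave packet with amplitude $a(\mu)$ converts into brane
particles with time-integrated probability
$2\pi\int d\mu\,|a|^2w\,\Gamma_C$. Allowing for interference between the two
signs of $\mu$, the probability at a given mass is at most
\begin{align}
B(\mu)&=2\pi\,[w(\mu)+w(-\mu)]\,\Gamma_C(\mu)\nonumber\\
&\le3.2\,\frac{k^2}{\Mb^2}\,\max(1,x^3)\,.
\label{B}
\end{align}

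\section{Constraints from escaping gravitinos}

We start with BBN. Modes with $|\mu|>10\,\mg$ lie in the smooth part of the
continuum and leave the brane as soon as they are emitted. For the lighter modes
there are two cases.

If $k\le10^3\mg$, Eq.~(\ref{B}) gives $B<10^{-24}$. Let $Y$ be the number of
gravitinos produced per unit entropy. Even for the equilibrium value
$Y\simeq4\times10^{-3}$, the visible energy ever released per unit entropy is
below $10^{-22}$~GeV. The strongest BBN limits are of order
$10^{-14}$~GeV~\cite{bbn}.

If $k>10^3\mg$, Eq.~(\ref{BW}) applies and the lifetime is
\begin{align}
\frac1\Gamma=1.9\times10^{-11}~\mathrm s\,
\left(\frac{M_5}{10^{16}\GeV}\right)^{6}
\left(\frac{100\GeV}{\mg}\right)^{3}.
\label{tau}
\end{align}
By Eq.~(\ref{kmax}) this is at most $5\times10^{-4}$~s. The gravitinos are
nonrelativistic well before that time, so none are left when BBN begins. The
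threshold behaviour $\hat w\simeq\ell^2|\mu|/4$ adds a term of size
$\ell^2/2t^2$ to the survival amplitude, which is negligible. The bulk cannot
return gravitinos either. Its temperature is below $\sqrt{Hk}$, which is less
than 1~MeV by $t=10^{-3}$~s.

In both cases BBN places no limit on gravitino decays, however the gravitinos
were produced.

The escaped energy acts on the brane as dark radiation~\cite{dark}, with a
density $\rho_d$ that scales as $s^{4/3}$, where $s$ is the entropy density. We
require $\Delta N_{\rm eff}<0.1$, about the present sensitivity~\cite{GH}. The
rest mass of the resonance contributes
\begin{align}
\frac{\rho_d}{s^{4/3}}=\mg Y\!\int_0^\infty\!dt\,
\frac{\Gamma e^{-\Gamma t}}{s^{1/3}(t)}
=\frac{0.76}{g_*^{1/12}}\,\frac{Yk}{\sqrt{\mg\Mb}}\,.
\end{align}
Here $g_*\ge10.75$, and one neutrino species has $\rho/s^{4/3}=0.073$. A
fraction $\Omega_d$ of the energy lost at $g_*=228.75$ gives
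$\Delta N_{\rm eff}=2.2\,\Omega_d$. The gravitino momentum, about $3T$ at
production, therefore adds $9Y$, and
\begin{align}
\Delta N_{\rm eff}^{\rm res}\lesssim
\left(9+\frac{8.5\,k}{\sqrt{\mg\Mb}}\right)Y\,.
\label{Nres}
\end{align}
In the least favourable case, $k=3.4\times10^{13}$~GeV and $\mg=100$~GeV, this
allows $Y$ up to $5\times10^{-6}$. The BBN limit used in Ref.~\cite{BGS} for the
same mass is $Y<7\times10^{-15}$.

The sum rule ensures that the thermal yield keeps its 4D form~\cite{thermal}.
For gluino mass $m_{\tilde g}$ we take
\begin{align}
Y\simeq3\times10^{-12}\left(1+0.13\,\frac{m_{\tilde g}^2}{\mg^2}\right)
\frac{T_{rh}}{10^{10}\GeV}\,.
\end{align}
This is four times the yield from the collision term of Ref.~\cite{BGS}, to
allow for electroweak and higher-order contributions. For
$T_{rh}\le10^{12}$~GeV and $m_{\tilde g}\le200\,\mg$, Eq.~(\ref{Nres}) gives
$\Delta N_{\rm eff}^{\rm res}\lesssim0.03$ for all allowed $k$.

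The plasma also radiates directly into the continuum. For $|\mu|\gg\mg$ the
gravitino weight takes its supersymmetric value $\ell/\pi^2x|h_1|^2$, which is
at most $\ell/2\pi$. The KK modes then form multiplets of 16 states, all with
the same product of weight and width. Detailed balance with Maxwell-Boltzmann
statistics bounds the energy loss per unit volume and time by
\begin{align}
Q&\le16\int_0^\infty\!d\mu\,\frac\ell{2\pi}\,\Gamma_C(\mu)\,
\frac{\mu^3T}{2\pi^2}\,K_2(\mu/T)\nonumber\\
&=\frac{315\,C}{2\pi^3}\,\frac{\ell\,T^8}{\Mb^2}\,.
\end{align}
The spin-2 share of this, $5/16$, is the known graviton emission
rate~\cite{dark} in the same approximation. For the MSSM,
$Q/H\rho\lesssim0.01\,H\ell$. The radiation era then contributes
$\Omega_d\lesssim0.005\,H_{rh}\ell$. Before reheating the emitted comoving
energy grows at least as fast as $a^{5/2}$, where $a$ is the scale factor, so
that stage adds no more than a similar amount. Hence
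\begin{align}
\Delta N_{\rm eff}^{\rm cont}\lesssim0.02\,(T_{rh}/T_k)^2\,.
\end{align}
The two contributions together stay below the observational limit.

One constraint remains. The continuum has no gap, so the lightest ordinary
superpartner $X$ is unstable even if $R$ parity is exact. Decays of this kind
are known from flat extra dimensions~\cite{auto}. Integrating the 4D
rates~\cite{FST} with the weight~(\ref{w}) gives
\begin{align}
\Gamma_X=\frac{m_X^5}{48\pi\mg^2\Mb^2}\int_{-m_X}^{m_X}\!d\mu\,
\hat w(\mu)\,\Phi\!\left(\frac{\mu^2}{m_X^2}\right).
\label{GX}
\end{align}
Here $\Phi(y)=(1-y)^4$ for a sfermion and $\Phi(y)=(1-y)^3(1+3y)$ for a gaugino,
when the mass of the partner is neglected. By Eq.~(\ref{sum}) the integral never
exceeds one, and it is close to one for $m_X\gg\mg$. The lifetime of $X$ is then
below 0.1~s, and harmless for BBN, if
\begin{align}
m_X\gtrsim9~\mathrm{TeV}\left(\frac{\mg}{100\GeV}\right)^{2/5}.
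\label{mX}
\end{align}
A lighter spectrum is allowed if $R$ parity is slightly broken, so that $X$
decays before BBN without erasing the baryon asymmetry~\cite{RPV}. We assume
that one of these two conditions holds. Neither involves $T_{rh}$.

\section{Discussion and conclusion}

Collecting Eqs.~(\ref{kmax}) and (\ref{M5min}), brane inflation with any
potential requires
\begin{align}
2.0\times10^{13}\left(\frac{\mg}{100\GeV}\right)^{1/3}
\le\frac{M_5}{\mathrm{GeV}}\le1.7\times10^{17}.
\label{final1}
\end{align}
Suppose that $X$ decays before BBN and that $m_{\tilde g}\le200\,\mg$. Then,
throughout this range, direct leptogenesis is compatible with the BBN and dark
radiation limits for
\begin{align}
1.6\times10^6\GeV\le T_{rh}\le
\min\left\{\frac{M_1}{10},\,T_k,\,10^{12}\GeV\right\}.
\label{final2}
\end{align}
The upper limit in Eq.~(\ref{final2}) is sufficient and need not be optimal. It
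does not come from gravitino decays.

The potential~(\ref{pot}) fits the data from the lower end of
Eq.~(\ref{final1}) up to $M_5=2\times10^{16}$~GeV. It allows
$T_{rh}\le4\times10^{-5}M_5$, which reaches $8\times10^{11}$~GeV. The upper
limits of Ref.~\cite{BGS} were $9.6\times10^6$~GeV for $\mg=100$~GeV and
$2.6\times10^8$~GeV for $\mg=1$~TeV. They are raised by about five and three
orders of magnitude. The lower limits on $|\sin\delta_L|$ found there, 0.17 and
$6.4\times10^{-3}$, fall to $2\times10^{-6}$.

The results of Sec.~\ref{sec:grav} hold in linearized supergravity, and
Eqs.~(\ref{w}), (\ref{sum}) and (\ref{wmax}) involve no expansion in $\mg/k$.
The cosmological numbers are leading-order estimates, with the usual accuracy of
the slow-roll and sudden decay approximations. The assumption of an infinite
extra dimension is essential. A second brane, or bulk fields that generate a
mass gap, could trap the escaping modes, and constraints like those of
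Ref.~\cite{BU} would then have to be reconsidered.

The mechanism also affects dark matter. By Eqs.~(\ref{kmax}) and (\ref{tau}), in
any model of brane inflation a gravitino heavier than about 10~keV has a
lifetime shorter than the age of the universe. We have also required $X$ to
decay. The dark matter must therefore be some other particle, such as an axion.

In summary, the infinite extra dimension that modifies the Friedmann equation
also removes the gravitino bound state. This excludes the low values of $M_5$
that were introduced to suppress gravitino production, and it makes them
unnecessary. At the values of $M_5$ that remain, gravitinos escape before
nucleosynthesis, and sneutrino leptogenesis can take place at high reheating
temperatures.

\end{document}
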